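\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pe}{\mathbb P}
\newcommand{\Oh}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fT}{\mathfrak T}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\lra}{\longrightarrow}
\newcommand{\olog}{\omega^{\log}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
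\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\begin{document}

\title{Projective moduli spaces of decorated vector bundles\\ over stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a homogeneous representation $\rho$ of $\GL(r)$, Schmitt constructed projective moduli spaces of semistable triples $(E,M,\tau\colon E_\rho\to M)$ on a fixed smooth complex curve. We extend his theorem to all families of pointed nodal curves, to every characteristic, and to every representation of a product of general linear groups. In particular, we obtain moduli spaces over $\overline M_{g,k}$ which are projective over $\Z$. The objects at the boundary are still decorated vector bundles, so the moduli stacks carry perfect obstruction theories. The same construction compactifies Schmitt's spaces of sections in bundles with projective fibre. Over $\C$, we deduce projective compactifications over $\overline M_{g,k}$ for every connected reductive structure group.
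\end{abstract}

\tableofcontents

\section*{Introduction}

Let $\rho\colon\GL(r)\to\GL(V)$ be a representation. A decorated vector bundle, or $\rho$-pair, on a curve $X$ consists of a vector bundle $E$ of rank $r$, a line bundle $M$, and a non-zero homomorphism $\tau\colon E_\rho\to M$. Framed modules, Hitchin pairs and conic bundles are of this form. In \cite{S1}, Schmitt defined $\delta$-semistability for such objects. His main theorem assumes that $X$ is a smooth complex curve of genus at least two and that $\rho$ is homogeneous. Its first part gives a projective moduli space of $\delta$-semistable $\rho$-pairs. Its second part gives a quasi-projective moduli space of stable pairs for which $\tau$ defines a section of the bundle with fibre a given invariant submanifold $F\subset\Pe(V)$.

The purpose of this paper is to let the curve move and degenerate, and to remove the assumptions on the ground field and on $\rho$. The following results in this direction are known.

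\begin{itemize}
\item \textbf{Smooth curves.} The construction on a fixed curve was adapted to positive characteristic in \cite[Remark 4.5.11]{GLSS} and to complex reductive groups in \cite{S4}. For compactifications of spaces of sections by stable maps, see \cite{GSW}. Halpern-Leistner and Fernandez Herrero \cite{HH1} stratify the stacks of such gauged maps over families of smooth curves and construct their good moduli spaces in characteristic zero.
\item \textbf{Torsion free sheaves on stable curves.} Following Pandharipande \cite{Pa}, Mu\~noz Casta\~neda \cite{MC} constructed over $\C$ a projective universal moduli space of torsion free sheaves with a tensor field. On such a space the associated bundle with fibre $F$, and with it the usual obstruction theory, is not available at the nodes.
\item \textbf{Vector bundles on modifications of stable curves.} The remedy of inserting chains of rational curves is due to Gieseker \cite{Gi} and Nagaraj and Seshadri \cite{NS}. Schmitt \cite{S2} carried it out over $\overline M_g$ for bundles without decoration. Decorated objects of rank one on varying curves appear in \cite{MT,FTT,CK}. The work closest to ours is \cite{HH2}, where stability stratifications are used to obtain proper moduli spaces of maps from varying nodal curves to $[F/\GL(r)]$.
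\end{itemize}

Our main result, Theorem \ref{Main}, provides a \emph{projective} moduli space for every family of pointed nodal curves of finite type over a field or over $\Z$, every representation of a product of general linear groups, every invariant closed subscheme $F\subset\Pe(V)$, and all values of the parameters. Strictly semistable objects are allowed. A parameter $\eps$ bounds the order of the zeros of $\tau$. For small $\eps$, we get Schmitt's projective space over a smooth complex curve. For $\eps>1$, we get a compactification of his space of sections whose points are again sections.

We claim no novelty for the existence of a proper moduli space of $\GL(r)$-gauged maps in characteristic zero, and we have not compared our stability condition on singular curves with that of \cite{HH2}. To our knowledge, the new points are projectivity, positive and mixed characteristic, and decorations with zeros, which are needed to recover the spaces of \cite{S1}. In addition, Theorem \ref{Red} treats all connected reductive groups. That result is weaker than Theorem \ref{Main}: it is proved only over $\C$, and its boundary is defined by a closure and depends on choices.

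The proof uses Geometric Invariant Theory and has to solve two problems. First, the Gieseker space of \cite{S1} is built over Jacobians, which do not remain proper when the curve degenerates. We replace it by a space of resultants. The Hilbert--Mumford weight of a resultant is the sum of Schmitt's weights at the generic points of the curve. Second, resultants forget the moduli of the inserted rational curves. We recover them with a second line bundle, of the kind used by Cornalba \cite{Co}, and prove its relative ampleness in all characteristics by writing down logarithmic differential forms.

Section 1 contains the tools. Section 2 defines the moduli problem and proves the main theorem. Section 3 treats smooth curves, virtual fundamental classes, and other structure groups.

\subsection*{Notations and conventions}
\begin{itemize}
\item The ground ring $\Bbbk$ is a field or $\Z$, and $S$ is a scheme of finite type over $\Bbbk$. Points of parameter spaces and stacks have values in algebraically closed fields $K$.
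\item A \emph{curve} is a connected projective nodal curve with distinct smooth markings $x_1,\dots,x_k$, $k\ge0$. We put $\olog:=\omega(\sum x_\alpha)$. The letter $g$ denotes the arithmetic genus.
\item $\Pe(W)$ is the space of one dimensional quotients of $W$. We write $\Q$-line bundles additively.
\item We fix $G=\GL(r_1)\times\cdots\times\GL(r_t)$ and put $r:=\sum r_i$. A $G$-bundle is a graded vector bundle $E=E^1\oplus\cdots\oplus E^t$. Subobjects, filtrations and homomorphisms of graded objects are understood to be graded. In particular, $\GL(U)=\prod\GL(U^i)$ for a graded module $U$.
\item Filtrations are increasing and indexed by $\Z$. They start with zero and end with the whole object.
\end{itemize}

\section{Preliminaries}

\subsection{Representations and filtrations}

Let $\rho\colon G\to\GL(V)$ be a representation on a free $\Bbbk$-module of finite rank. After tensoring with a power of the determinant, $\rho$ is polynomial. We assume this from now on; see Remark \ref{twist}. The scalars decompose $\rho$ into summands $\rho_b$ on modules $V_b$ of degrees $b=0,\dots,a$. Each weight of $\rho$ is a vector of non-negative integers with sum at most $a$.

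If a one parameter subgroup $\la$ acts on a vector space $W$, we write $W_{\le\gamma}$ for the sum of the eigenspaces of weight at most $\gamma$. For a linear form $l\ne0$ on $W$, put
$$\mu(\la,l):=-\min\{\gamma\mid l(W_{\le\gamma})\neq0\}.$$
Let $E$ be a graded vector space of dimension $(r_1,\dots,r_t)$. A filtration $E_\bullet$ has the form $E_j=E_{\le j}$ for some $\la$. The resulting filtration of $E_\rho$ does not depend on $\la$, because two choices are conjugate in the parabolic subgroup of $\la$. So $\mu(E_\bullet,\tau):=\mu(\la,\tau)$ is defined for every linear form $\tau\ne0$ on $E_\rho$.

In positive characteristic, $\rho_b$ need not be a quotient of a sum of tensor powers. As in \cite{GLSS}, we use divided powers. Let $U$ be a graded free module and $\Gr$ the scheme of its graded quotients of rank $(r_1,\dots,r_t)$, with universal quotient $\mathcal Q$.

\begin{Lem}\label{cover}
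There are a representation $\widetilde V_b$ of $\GL(U)$ and an equivariant surjection $\widetilde V_b\otimes\Oh_{\Gr}\to\mathcal Q_{\rho_b}$. Let $q\colon U\to E$ be a point of $\Gr$ over some field, let $\la$ be a one parameter subgroup of $\GL(U)$, and filter $E$ by the spaces $q(U_{\le j})$. Then $(\widetilde V_b)_{\le\gamma}$ has image $(E_{\rho_b})_{\le\gamma}$ for every $\gamma$.
\end{Lem}

\begin{proof}
The map $s\mapsto\rho_b(q\circ s)\in\Hom(V_b,E_{\rho_b})$ is polynomial of degree $b$ in $s\in\Hom(\Bbbk^r,U)$. It therefore defines an equivariant linear map from $\widetilde V_b:=(\Sym^b\Hom(\Bbbk^r,U)^\vee)^\vee\otimes V_b$ to $\mathcal Q_{\rho_b}$. This map is surjective, since $q\circ s$ is invertible for some $s$.

For the second claim, we may move $q$ by an element of the parabolic subgroup of $\la$. Thus we may assume that $\ker q$ is $\la$-invariant. Then $\widetilde V_b\to E_{\rho_b}$ is a surjection of $\mathbb G_m$-modules, and the claim follows.
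\end{proof}

\subsection{Facts from GIT}\label{git}

Let $S$ be affine, and let $\GL(U)$ act on a projective $S$-scheme $T$. For a linearized line bundle $\Lambda$, a point $\xi$ and $0\ne\ell\in\Lambda_\xi$, let $\mu_\Lambda(\la,\xi)$ be the order at $z=0$ of the rational section $\la(z)^{-1}\ell$ along the curve $\la(z)^{-1}\xi$. We call the value of this curve at $0$ the \emph{limit} of $\xi$. The weight $\mu_\Lambda$ is additive in $\Lambda$. For $\Oh_{\Pe(W)}(1)$, it is the number $\mu(\la,l)$ above.

Suppose that $\Lambda$ is ample. By Seshadri \cite{Se}, the points with $\mu_\Lambda(\la,\xi)\ge0$ for all $\la$ form an open subscheme $T^{ss}$. It has a categorical quotient which is projective over $S$ and to which a multiple of $\Lambda$ descends as an ample bundle. The quotient commutes with flat base change, and with all base changes in characteristic zero. Invariant closed subsets have closed images. The points of the quotient correspond to the closed orbits in the geometric fibres of $T^{ss}$.

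We also use the following part of the Hilbert--Mumford criterion. The limit of a semistable point is semistable exactly when the weight is zero, and the orbit is closed exactly when it contains all these limits.

The next lemma is a form of relative GIT \cite{Re}. The finite fan in its proof is the one from \cite[Section 3.1]{S1}.

\begin{Lem}\label{lex}
Let $\Lambda,\Lambda'$ be linearized $\Q$-line bundles, with $\Lambda$ semiample and $\nu_0\Lambda+\Lambda'$ ample for some $\nu_0$. For $\nu\gg0$, a point $\xi$ is semistable for $\nu\Lambda+\Lambda'$ if and only if
$$\bigl(\mu_\Lambda(\la,\xi),\mu_{\Lambda'}(\la,\xi)\bigr)\ge(0,0)$$
in the lexicographic order for all $\la$. In that case, $\mu_{\nu\Lambda+\Lambda'}(\la,\xi)$ vanishes if and only if both entries do.
\end{Lem}

\begin{proof}
Multiples of $\Lambda$ and $\nu_0\Lambda+\Lambda'$ are generated by their sections, on which a maximal torus has finitely many weights. Consider the hyperplanes on which two of these weights agree, together with the coordinate hyperplanes. They divide the space of cocharacters into finitely many rational cones on which $\mu_\Lambda(\cdot,\xi)$ and $\mu_{\Lambda'}(\cdot,\xi)$ are linear for all $\xi$. Fix integral generators of the cones. On them, the two functions take finitely many values as $\xi$ varies. For large $\nu$, the sign of $\nu\mu_\Lambda+\mu_{\Lambda'}$ on a generator is therefore the lexicographic sign of the pair. Every $\la$ is conjugate to a non-negative combination of the generators of one cone, and both assertions follow.
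\end{proof}

Our parameter spaces will be proper algebraic stacks with finite diagonal. Such a stack has a proper coarse space, compatible with flat base change \cite{KM}, and with all base changes in characteristic zero. A power of every line bundle descends to the coarse space. The stack also receives a finite surjection from a scheme \cite[Theorem 2.7]{EHKV}.

\subsection{Resultants}

Let $Y\to B$ be a family of curves. The Deligne pairing $\langle N,N'\rangle$ of two line bundles on $Y$ is a line bundle on $B$ \cite{De}. It is symmetric, bilinear and compatible with base change. If $Y$ is glued from several families along sections, it is the sum of their pairings. Over a complete one dimensional base, its degree is $N\cdot N'$. If a section $w'$ of $N'$ has finite zero scheme $D$ over $B$, then $\langle N,N'\rangle$ is the norm of $N|_D$. Sections $w,w'$ with disjoint finite zero schemes give a generator $\langle w,w'\rangle$, which corresponds to the norm of $w$.

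\begin{Lem}\label{res}
Let $W,W'$ be vector bundles on $B$ with homomorphisms $W_Y\to N$ and $W'_Y\to N'$. Assume that the first is surjective at the generic points of all fibres and that the second is surjective. Then $\langle w,w'\rangle$ extends to a polynomial map
$$\Res\colon W\times_BW'\lra\langle N,N'\rangle$$
of bidegree $(\deg N',\deg N)$ which is non-zero on every fibre. If, on a fibre, the zeros of $w'$ are smooth points $y_1,\dots,y_h$, counted with multiplicity, then $\Res(w,w')$ is a non-zero constant times $\prod_jw(y_j)$. The same holds with $w$ and $w'$ exchanged.
\end{Lem}

\begin{proof}
The norm of $w$ defines $\Res$ wherever $w'$ vanishes on no component of the fibre, and vice versa. The two definitions agree on the fibrewise dense open set where the zero schemes are disjoint. The remaining locus has codimension at least two in each fibre of the smooth morphism $W\times_BW'\to B$, so $\Res$ extends across it. The other assertions are properties of the norm.
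\end{proof}

\subsection{Stable linear systems}

Fix vector bundles $W_0,W_1$ on $S$ and rational numbers $\eps_0,\eps_1>0$. A \emph{stable system} is a curve $Y$ with line bundles $N_i$ and homomorphisms $W_i\otimes\Oh_Y\to N_i$, $i=0,1$, such that
\begin{itemize}
\item[(a)] the cokernels are supported at finitely many smooth unmarked points, and their lengths satisfy $\sum_i\eps_i\ell_i(y)\le1$ at every point $y$;
\item[(b)] $L:=\olog_Y+\sum_i\eps_iN_i$ is ample.
\end{itemize}
Over $\C$, this is a variant of the stable quotients and quasimaps of \cite{MOP,To,CKM}. For projectivity results in that setting, also based on general members of the linear system, see \cite{HaHa,Hat}. We need arbitrary characteristic and so give proofs.

Fix $g$, $k$ and the degrees of the $N_i$. Choose an integer $e$ with $e\ge\eps_i\max\{1,\deg N_i\}$ for $i=0,1$. An \emph{auxiliary divisor} is a divisor
$$D=\sum_\alpha x_\alpha+\sum_{i=0}^1\frac{\eps_i}{e}\sum_{l=1}^e\dv(w_{il}),\qquad w_{il}\in W_i,$$
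which is supported at finitely many smooth points and has all multiplicities at most one. If one exists, then (a) holds. Conversely, under (a), general $w_{il}$ give an auxiliary divisor. Indeed, they vanish to order $\ell_i(y)$ at the base points, nodes and markings, and their remaining zeros are pairwise disjoint.

Since $L\sim_\Q\omega_Y+D$, the pair $(Y,D)$ is a weighted stable curve, once the points of $D$ are numbered. By Hassett \cite[Theorem 2.1]{Has}, weighted stable curves with given weights form a proper Deligne--Mumford stack over $\Z$.

\begin{Prop}\label{proper}
Stable systems form a proper algebraic stack over $S$ with finite diagonal.
\end{Prop}

\begin{proof}
Conditions (a) and (b) are open in the algebraic stack of curves with line bundles and sections. By (b), the number of components of $Y$ is bounded. By (a), the $N_i$ have non-negative degree on each of them. So the stack is of finite type. An automorphism is determined by its effect on $Y$ and preserves $D$, so the automorphism groups are finite. It remains to check the valuative criteria. We may use a complete discrete valuation ring $R$ with algebraically closed residue field, and we may extend it.

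Suppose that two families over $R$ have the same generic fibre. Choose $w_{il}\in W_i\otimes R$ which give auxiliary divisors on both special fibres. After extending $R$, these divisors are sums of sections. By Hassett's theorem, the generic isomorphism extends to the curves and respects each $\dv(w_{il})$. It then extends to $N_i=\Oh(\dv w_{i1})$, and it respects the maps from $W_i$ by density.

For existence, assume first that the generic curve is smooth. By semistable reduction \cite{Liu}, after extending $R$ there is a nodal model $Y'$ with the following properties. The markings and base points extend to disjoint sections of the smooth locus, and the maps defined by the linear systems extend to morphisms $\phi_i\colon Y'\to\Pe(W_i)$. Let $N_i'$ be the twist of $\phi_i^*\Oh(1)$ by the closure of the base divisor. Then (a) holds on $Y'$. Choose $w_{il}\in W_i\otimes R$ giving an auxiliary divisor $D'$.

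A component of the special fibre on which $\omega+D'$ is not positive is either a rational tail on which $D'$ has degree at most one, or a rational bridge disjoint from $D'$. Contract such components one after another. The result is a nodal model $Y$ on which the image $D$ of $D'$ lies in the smooth locus, has multiplicities at most one, and makes $\omega+D$ ample. Define $N_i$ by the image of $\dv(w_{i1})$. Outside finitely many points of the normal surface $Y$, it agrees with $N'_i$. So the map from $W_i$ extends, and $D$ is an auxiliary divisor for it. This is the required family.

If the generic curve is singular, normalize it, mark the preimages of the nodes, and extend each component. Along a marking, $N_i$ is an $R$-valued point of $\Pe(W_i)$ and is determined by its generic value. Hence the extensions can be glued.
\end{proof}

\subsection{Positivity in genus zero}

\begin{Prop}\label{positive}
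Let $B$ be a normal proper variety over $K$, and let $Y\to B$ be a family of stable systems of genus zero for fixed vector spaces $W_i$. Then $\langle L,L\rangle$ is semiample. If it has degree zero on an irreducible complete curve $C\subset B$, then the systems over the points of $C$ are all isomorphic.
\end{Prop}

\begin{proof}
On a normal variety, semiampleness can be checked after a finite cover, by taking norms of sections. After such a cover, the nodes of the generic fibre extend to sections, along which we may cut the family. A system is determined by its pieces. So we assume that the generic fibre is smooth. Then $Y$ is normal.

Let $y$ be a closed point of $Y$, lying over $s\in B$. Choose $w_{il}$ giving an auxiliary divisor on $Y_s$, and let $D$ be the divisor they define on $Y$. After a finite cover of $B$,
$$D=\sum_\alpha c_\alpha P_\alpha+D^{v},\qquad 0<c_\alpha\le1,\quad \sum_\alpha c_\alpha>2.$$
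Here the $P_\alpha$ are the closures of distinct rational points of the generic fibre, and $D^v$ is effective, vertical and disjoint from $Y_s$. Near $s$, the $P_\alpha$ are sections of the smooth locus.

For $\alpha\ne\beta$, let $\eta_{\alpha\beta}=d\log f$, where $f$ has divisor $P_\alpha-P_\beta$ on the generic fibre. The fibres are reduced. So, at the generic point of a vertical prime divisor, $f$ is a unit times a function on $B$, and the relative form $\eta_{\alpha\beta}$ is regular there. Hence
$$\Theta_{\alpha\beta}:=\dv(\eta_{\alpha\beta})+P_\alpha+P_\beta$$
is effective and vertical. Take rational numbers $u_{\alpha\beta}\ge0$, indexed by unordered pairs and with sum one, and put $b_\alpha:=\sum_\beta u_{\alpha\beta}$. Then
\begin{equation}\label{effective}
L\sim_\Q\sum u_{\alpha\beta}\Theta_{\alpha\beta}+\sum(c_\alpha-b_\alpha)P_\alpha+D^v .
\end{equation}

\emph{Semiampleness.} We choose the $u_{\alpha\beta}$ so that (\ref{effective}) is effective and misses $y$. If $P_\alpha(s)\ne P_\beta(s)$, then $\eta_{\alpha\beta}$ restricts on $Y_s$ to the unique form with residues $1,-1$ at these two points.

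Suppose that $y$ is a smooth point of $Y_s$, on the component $A$. Group the $P_\alpha(s)$ according to their images under the retraction $Y_s\to A$. If $\alpha,\beta$ lie in different groups, then $y\notin\Theta_{\alpha\beta}$. A group at a node of $Y_s$ has total weight greater than one, by (b). Every other group has weight at most one. The sum of $\min\{1,\text{weight}\}$ over the groups is $2+\deg L|_A>2$. So there are rational $b_\alpha\in[0,c_\alpha]$ with sum two, with sum at most one on each group, and with $b_\alpha=c_\alpha$ whenever $P_\alpha(s)=y$.

If $y$ is a node, take its two sides as the groups. Both have weight greater than one, and we choose the $b_\alpha$ with sum one on each side. Again $y\notin\Theta_{\alpha\beta}$ for $\alpha,\beta$ in different groups.

In both cases, arrange arcs of lengths $b_\alpha$ around a circle of length two, group by group. Let $u_{\alpha\beta}$ be the length of the part of the arc $\alpha$ which is antipodal to the arc $\beta$. Only pairs from different groups occur, so (\ref{effective}) misses $y$. This applies to every preimage of the original point in the finite cover. The norm of a section which vanishes at none of these preimages does not vanish at the original point. Thus $L$ is semiample. Resultants of sections of a multiple of $L$ now show that $\langle L,L\rangle$ is semiample.

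\emph{Degree zero.} We restrict to the normalization of $C$ and cut along the generic nodes again. Each piece has non-negative degree. So we may assume that $B$ is a smooth curve, that the generic fibre is smooth, and that $L^2=0$.

The vector $b_\alpha:=2c_\alpha/\sum_\beta c_\beta$ lies in the relative interior of the polytope $\{0\le b_\alpha\le1,\ \sum b_\alpha=2\}$. It is therefore obtained from numbers $u_{\alpha\beta}$ which are all positive. Intersect (\ref{effective}) with $L$, which is nef and positive on vertical curves. We find that $D^v$ and all $\Theta_{\alpha\beta}$ vanish.

Let $A$ be a component of a fibre. On the smooth local model with special fibre $A$, a suitable coordinate $x$ gives
$$\eta_{\alpha\beta}=\frac{(x(P_\alpha)-x(P_\beta))\,dx}{(x-x(P_\alpha))(x-x(P_\beta))}.$$
As $\Theta_{\alpha\beta}=0$, the $P_\alpha$ are disjoint on this model. There are at least three of them, and three disjoint sections determine a smooth model. So every fibre is irreducible, and the $P_\alpha$ are disjoint on $Y$. Their cross ratios are regular functions on $B$, hence constant. Thus $Y=\Pe^1\times B$ with constant sections $P_\alpha$. Since $D^v=0$, the bundles $N_i$ are pulled back from $\Pe^1$, and so are all their global sections.
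\end{proof}

\section{Decorated vector bundles on nodal curves}

\subsection{The moduli stacks}

We fix the following data:
\begin{itemize}
\item a family of curves $\cX\to S$ of genus $g$ with $k$ markings, and a relatively ample line bundle $H$ of degree $h$;
\item the representation $\rho$ and a $G$-invariant closed subscheme $F\subset\Pe(V)$;
\item integers $d_1,\dots,d_t,m$, with $\chi:=\sum d_i+r(1-g)$;
\item parameters $\delta,\eps\in\Q_{>0}$ and $\kappa=(\kappa_1,\dots,\kappa_t)\in\Q^t$.
\end{itemize}

\subsubsection*{Pairs}

Let $X$ be a geometric fibre of $\cX$. A \emph{modification} of $X$ is a morphism of curves $\pi\colon Y\to X$ which respects the markings and satisfies $R\pi_*\Oh_Y=\Oh_X$. It contracts some trees of rational curves and is an isomorphism elsewhere.

A \emph{pair} on $X$ consists of a modification $\pi$, a graded vector bundle $E$ on $Y$ with $\rk E^i=r_i$ and $\deg E^i=d_i$, a line bundle $M$ of degree $m$, and a homomorphism $\tau\colon E_\rho\to M$. We require:
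\begin{enumerate}
\item[(P1)] $\pi^*\pi_*E\to E$ is surjective, and $\cF:=\pi_*E$ is torsion free.
\item[(P2)] $\tau$ vanishes only at finitely many smooth unmarked points, to order at most $1/\eps$.
\item[(P3)] $\olog_Y+\eps M$ has positive degree on each contracted component on which $E$ has degree zero.
\item[(P4)] $\tau$ satisfies the homogeneous equations of $F$.
\end{enumerate}
Condition (P1) is the one of \cite{Gi,NS}. It forces $E$ to be trivial on trees over smooth points of $X$. For $\eps>1$, the datum $(M,\tau)$ is a section of the bundle $E(F)\to Y$ with fibre $F$.

A family of pairs over an $S$-scheme $B$ consists of a family of curves $Y\to B$, a morphism $Y\to\cX_B$ respecting the markings, and $E,M,\tau$ on $Y$ satisfying (P4), such that all fibres are pairs. The first half of (P1) gives $R^1\pi_*E=0$. So $\pi_*E$ is flat over $B$ and commutes with base change. It follows that (P1)--(P3) are open conditions, and pairs form an algebraic stack $\fM$ over $S$.

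\subsubsection*{Semistable objects}

For a generic point $\eta$ of $X$, let $h_\eta$ be the degree of $H$ on its closure. For a subsheaf $\cG\subset\cF$, put
$$\rk\cG:=\sum_\eta\frac{h_\eta}{h}\dim\cG_\eta,\qquad \Delta(\cG):=\frac{\chi}{r}\rk\cG-\chi(\cG).$$
Filtrations $\cF_\bullet$ of $\cF$ will always consist of saturated subsheaves. We define
\begin{align*}
w^i(\cF_\bullet)&:=\sum_j j\,(\rk\cF^i_j-\rk\cF^i_{j-1}),\\
\Psi(\cF_\bullet)&:=\delta\sum_\eta\frac{h_\eta}{h}\,\mu(\cF_{\bullet,\eta},\tau_\eta)+\sum_i\kappa_iw^i(\cF_\bullet),\\
\Phi(\cF_\bullet)&:=\sum_j\Delta(\cF_j)+\Psi(\cF_\bullet).
\end{align*}
A pair is \emph{weakly semistable} if $\Phi(\cF_\bullet)\ge0$ for all filtrations. This is Schmitt's inequality, averaged over the components of $X$, with a central parameter $\kappa$ as in \cite{Mu}.

When $\Phi$ vanishes, the contracted components have to be taken into account. Put
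$$L:=\olog_Y+3\det E+\eps M,\qquad L_0:=L-\frac{\deg L}{h}\,\pi^*H,\qquad \Lambda':=\langle L_0,L_0\rangle .$$
Then $\Lambda'$ is a $\Q$-line bundle on $\fM$.

Let $R$ be the integral closure of $K[[z]]$ in a finite extension of $K((z))$, with valuation normalized by $\ord z=1$. A \emph{degeneration along $\cF_\bullet$} is a family of pairs on $X_R$ whose generic fibre is identified with the constant pair, in such a way that
$$\pi_*E_R=\sum_j z^j\,\cF_j\otimes R .$$
A generator of $\Lambda'$ at the given pair defines a rational section of $\Lambda'$ over $R$. Let $\Phi'(\cF_\bullet)$ be its order. Suppose that the pair is weakly semistable and $\Phi(\cF_\bullet)=0$. We will see in Theorem \ref{Key} that a degeneration then exists, and that its special fibre and $\Phi'(\cF_\bullet)$ depend only on $\cF_\bullet$.

Let $Z$ be the largest central subtorus of $G$ which acts on $V$ by scalars. A filtration is \emph{central} if it is defined by a one parameter subgroup of $Z$. We call a pair
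\begin{itemize}
\item \emph{semistable} if it is weakly semistable and $\Phi(\cF_\bullet)=0$ implies $\Phi'(\cF_\bullet)\ge0$;
\item \emph{stable} if it is semistable and only central filtrations have $\Phi=\Phi'=0$;
\item \emph{polystable} if it is semistable and isomorphic to the special fibre of each degeneration with $\Phi=\Phi'=0$.
\end{itemize}
The substacks of semistable and stable pairs are denoted by $\fM^{ss}$ and $\fM^s$.

\begin{Rem}\label{twist}
Replacing $(\rho,M,\kappa_i)$ by $(\rho\otimes\det^b,\,M\otimes(\det E)^b,\,\kappa_i+b\delta)$ changes neither (P1)--(P4) nor $\Phi$. So every representation is covered, and the choice of a polynomial twist enters only into $\Phi'$. Replacing $H$ by a power changes nothing.
\end{Rem}

\subsection{The main result}

\begin{Thm}\label{Main}
{\rm i)} The substacks $\fM^s\subset\fM^{ss}$ are open in $\fM$ and of finite type over $S$. There are a projective $S$-scheme $\cM^{ss}$, an open subscheme $\cM^s$, and a morphism $\vartheta\colon\fM^{ss}\to\cM^{ss}$ with the following properties.
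\begin{enumerate}
\item[\rm 1.] Every morphism from $\fM^{ss}$ to a scheme factors uniquely through $\vartheta$.
\item[\rm 2.] $\vartheta^{-1}(\cM^s)=\fM^s$, and $\cM^s$ is a coarse moduli scheme for the stable pairs.
\item[\rm 3.] For every algebraically closed field $K$, the map $\vartheta$ identifies the set of isomorphism classes of polystable pairs over $K$ with $\cM^{ss}(K)$.
\item[\rm 4.] The formation of $\cM^{ss}$ commutes with flat base change on $S$, and with every base change if $\Bbbk$ is a field of characteristic zero.
\end{enumerate}

{\rm ii)} Let $2g-2+k>0$, let $X$ run through all stable curves, and take $H=\olog_X$. Then the stack of semistable pairs has a moduli scheme satisfying {\rm 1.--3.} This scheme maps to $\overline M_{g,k}$ and is projective over $\Bbbk$.
\end{Thm}

\subsection{The proof of the main result}

Replace $H$ by a power which is very ample and has no higher cohomology on the fibres. Its direct image $\Gamma$ is a vector bundle on $S$. We write $(n)$ for the twist by $H^n$ or $\pi^*H^n$. Put
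$$c:=\delta a+\sum_i|\kappa_i|r_i,\qquad p_i:=d_i+r_i(1-g+nh),\qquad p:=\sum_ip_i,$$
and fix $n\ge0$ such that
\begin{equation}\label{n}
p>rh(2c+g),\qquad p>r\kappa_i,\qquad p_i\ge r_i\qquad(i=1,\dots,t).
\end{equation}

\subsubsection{Boundedness}

To \emph{delete} the term $\cF_{j_0}$ of a filtration means to keep $\cF_j$ for $j<j_0$ and to replace $\cF_j$ by $\cF_{j+1}$ for $j\ge j_0$. In a basis adapted to the filtration at $\eta$, this lowers some weights by one and fixes the others. The weights on $V$ change by at most $a$. Hence
\begin{equation}\label{delete}
\text{deleting one term changes $\Psi$ by at most $c$.}
\end{equation}
In the same way, $|\Psi|\le c$ for the filtration with $\cF_{-2}=0$, $\cF_{-1}=\cG$, $\cF_0=\cF$. Saturating a subsheaf does not increase $\Delta$. So a weakly semistable pair satisfies
\begin{equation}\label{bound}
\Delta(\cG)\ge-c\quad\text{for all subsheaves }\cG\subset\cF.
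\end{equation}

Call $\cG$ \emph{regular} if $\cG(n)$ is globally generated and $H^1(\cG(n))=0$. Since $\Delta(\cG)=(p/r)\rk\cG-\chi(\cG(n))$, we have
$$\Delta_n(\cG):=\frac pr\rk\cG-h^0(\cG(n))\le\Delta(\cG),$$
with equality for regular $\cG$.

\begin{Lem}\label{dich}
Assume {\rm(\ref{bound})}. Then every subsheaf $\cG\subset\cF$ is regular or satisfies $\Delta_n(\cG)>c$. In particular, $\cF$ is regular.
\end{Lem}

\begin{proof}
We use induction on $h\rk\cG$. Both alternatives imply $\Delta_n(\cG)\ge-c$.

If $H^1(\cG(n))\ne0$, duality gives a non-zero map $\cG(n)\to\omega_X$ which factors through one summand $\cG^i(n)$. Its kernel $\cG'(n)$ has rank at most $\rk\cG-1/h$, and $h^0(\omega_X)=g$. So, by induction and (\ref{n}),
$$\Delta_n(\cG)\ge\Delta_n(\cG')+\frac p{rh}-g>c.$$

If $H^1(\cG(n))=0$ and $\cG(n)$ is not globally generated, then all its sections lie in a subsheaf $\cG''(n)$ of colength one. This forces $H^1(\cG''(n))\ne0$, and the first case gives $\Delta_n(\cG)=\Delta_n(\cG'')>c$.

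The last assertion holds because $\Delta_n(\cF)\le\Delta(\cF)=0$.
\end{proof}

\subsubsection{The parameter space and the group action}

Let $U$ be a graded free module of rank $(p_1,\dots,p_t)$. Let $\fT$ be the stack of tuples $(\pi,E,M,\tau,q)$ of the given ranks and degrees, where $\pi$ is a modification, $q\colon U\otimes\Oh_Y\to E(n)$ is a surjection, and (P2)--(P4) hold. We do not require $\pi_*E$ to be torsion free.

\begin{Prop}\label{Tproper}
The stack $\fT$ is proper over $S$ and has finite diagonal.
\end{Prop}

\begin{proof}
Put
\begin{align*}
W_0&:=\Gamma\otimes\bigotimes_i\textstyle\bigwedge^{r_i}U^i, & N_0&:=\pi^*H\otimes\det(E(n)), & \eps_0&:=3,\\
W_1&:=\bigoplus_b\widetilde V_b\otimes\Gamma^{\otimes n(a-b)}, & N_1&:=M(na), & \eps_1&:=\eps.
\end{align*}
The maps $\pi$ and $q$ give a morphism $Y\to\cX\times\Gr\subset\Pe(W_0)$. Lemma \ref{cover} gives a surjection $W_1\otimes\Oh_Y\to E_\rho(na)$, which we compose with $\tau$.

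As $\eps_0>1$, condition (a) for a stable system says that $W_0$ generates $N_0$ and that (P2) holds. Condition (b) is automatic on components where $N_0$ has positive degree, and it is (P3) on the others. So $\fT$ is a substack of the stack in Proposition \ref{proper}.

The following conditions are closed: $Y$ maps to $\cX\times\Gr$, the markings are respected, $W_1\to N_1$ factors through $E_\rho(na)$, and (P4) holds. The conditions on the degrees are open and closed. Being a modification is an open condition, and we check that it is stable under specialization.

Let $\pi$ be defined over a discrete valuation ring and be a modification on the generic fibre. On the special fibre it has degree one over each component of $X$, so it is an isomorphism over a fibrewise dense open set. After extending the ring, add markings in this set until $\cX$ is stable. Then $\pi$ is the stabilization of $Y$ on the generic fibre. By the uniqueness of stable limits, it is the stabilization everywhere, hence a modification. Thus $\fT$ is a closed substack.
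\end{proof}

The group $\GL(U)$ acts on $\fT$ by $q\mapsto q\circ u^{-1}$, and therefore on the coarse space $T$ of $\fT$. Let $\fT^\circ$ be the open substack where $\pi_*E$ is torsion free, $H^1(E(n))=0$, and $q$ induces an isomorphism $U\to H^0(E(n))$. It is the frame bundle of the direct image of $E(n)$ over an open substack of $\fM$. This substack $[\fT^\circ/\GL(U)]$ contains all weakly semistable pairs, by Lemma \ref{dich} and (P1).

\subsubsection{The Gieseker space and map}

We apply Lemma \ref{res} with $\Gamma\to\pi^*H$ as the second system. As the first, we take each of the $t+1$ systems
$$\textstyle\bigwedge^{r_i}U^i\lra\det(E^i(n))\quad(i=1,\dots,t),\qquad W_1\lra M(na).$$
The resultants define an equivariant morphism $\iota\colon\fT\to\mathbb G$, where $\mathbb G$ is the product over $S$ of $t+1$ projective bundles of bihomogeneous polynomials. The tautological ample bundles pull back to the respective Deligne pairings. By (\ref{n}),
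$$\Lambda:=\frac1h\sum_i\Bigl(\frac pr-\kappa_i\Bigr)\bigl\langle\det(E^i(n)),\pi^*H\bigr\rangle+\frac\delta h\bigl\langle M(na),\pi^*H\bigr\rangle-\det U$$
is the pullback of a relatively ample linearized $\Q$-line bundle on $\mathbb G$. Semistability in $\mathbb G$ refers to this bundle. Both $\Lambda$ and $\Lambda'$ descend to linearized $\Q$-line bundles on $T$.

\begin{Thm}\label{Key}
{\rm i)} The bundle $\Lambda'$ is relatively ample for $T\to\mathbb G$.

{\rm ii)} For a point $\xi$ of $\fT$, the image $\iota(\xi)$ is semistable if and only if $\xi$ lies in $\fT^\circ$ and its pair is weakly semistable.

{\rm iii)} Let $\xi$ be such a point. Then $\mu_\Lambda(\la,\xi)=0$ if and only if there is a filtration with $\Phi(\cF_\bullet)=0$ and $U_{\le j}=H^0(\cF_j(n))$ for all $j$. In this case, degenerations along $\cF_\bullet$ exist. For each of them, the special fibre is the pair at the limit of $\xi$, and $\Phi'(\cF_\bullet)=\mu_{\Lambda'}(\la,\xi)$.
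\end{Thm}

We first deduce the main result from this theorem.

\subsubsection{Proof of Theorem \ref{Main}}

Assume first that $S$ is affine. By Proposition \ref{Tproper} and Theorem \ref{Key} i), $T$ is a projective $S$-scheme, and $\nu\Lambda+\Lambda'$ is ample for large $\nu$. Take $\nu$ as in Lemma \ref{lex}, and let $\cM^{ss}$ be the quotient of $T^{ss}$ by $\GL(U)$.

By Theorem \ref{Key} ii) and iii), the preimage $\fT^{ss}$ of $T^{ss}$ consists of the points of $\fT^\circ$ whose pair is semistable. Thus $\fM^{ss}=[\fT^{ss}/\GL(U)]$, which is open in $\fM$ and of finite type. The same statements show that the closed orbits are those of the polystable pairs. Properties 1, 3 and 4 now follow from the properties of coarse spaces and quotients recalled in Section \ref{git}.

The torus $Z$, viewed in the centre of $\GL(U)$, fixes all points of $T$. The points of $T^{ss}$ whose stabilizer has dimension greater than $\dim Z$ form an invariant closed set. Let $\cM^s$ be the complement of its image. The points over $\cM^s$ are those with closed orbit and with finite stabilizer modulo $Z$. By the Hilbert--Mumford criterion, this means that only one parameter subgroups of $Z$ have weight zero. By Theorem \ref{Key} iii), these are the stable pairs. This gives Property 2.

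For general $S$, choose $n$ and $\nu$ for a finite affine cover. The quotients and their ample bundles glue, by Property 4.

For ii), apply this to an \'etale cover of the stack $\overline{\mathcal M}_{g,k}$. The polarized quotients descend to a Deligne--Mumford stack which is projective over $\overline{\mathcal M}_{g,k}$. Its coarse space has Properties 1--3. A multiple of $\nu\Lambda+\Lambda'$ descends to it and is ample relative to $\overline M_{g,k}$. The latter scheme is projective over $\Bbbk$ \cite{Kn}. \qed

\subsubsection{Proof of Theorem \ref{Key}}

We will use the following description of the resultants twice. Let $w'$ be the generic section of $H$ on $X$, defined over the algebraic closure of the function field of $H^0(X,H)$. Its zeros $y_1,\dots,y_h$ lie over the generic points of $X$, and $h_\eta$ of them lie over $\eta$. By Lemma \ref{res}, each of our resultants satisfies
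\begin{equation}\label{factor}
\Res(w,w')=\text{const}\cdot\prod_{j=1}^hw(y_j).
\end{equation}

\subsubsection*{Relative ampleness}

Relative ampleness for a proper morphism can be checked on the geometric fibres, and there after a finite surjection. So let $B$ be a normal proper variety which is finite over a geometric fibre of $\iota\colon\fT\to\mathbb G$. We must show that $\Lambda'$ is ample on $B$. Over $B$, the curve $X$ is fixed, and so are the resultants, up to scalars.

By (\ref{factor}) and unique factorization, there are only finitely many possibilities for the rational maps from $X$ to $\Gr$ and to $\Pe(W_1)$.

Next, for general $w$, the polynomial $\Res(w,\cdot)$ determines the cycle $\pi_*\dv(w)$, because $H$ is very ample. The fixed parts of these cycles, for our $t+1$ systems, contain the images of all zeros of $\tau$. They also contain the images of all contracted components on which $E$ or $M$ has positive degree. By (P3), every tree over a smooth unmarked point has such a component. Hence the nodes and markings of $Y$, the zeros of $\tau$, and the contracted components all lie over a fixed finite subset of $X$.

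After a finite cover of $B$, cut the family along the nodes of its generic fibre. The pieces are families of stable systems, and $\Lambda'$ is the sum of their pairings $\langle L_0,L_0\rangle$. There are two kinds of pieces.

If a piece dominates a component of $X$, its general fibre is the normalization of that component. We have seen that there are only finitely many possibilities for its markings, its base divisor and its maps to the $\Pe(W_i)$. So the map from $B$ to the coarse space of such systems is constant, and the piece contributes a torsion class.

Any other piece has genus zero and maps to a single point of $X$. So $\pi^*H$ is trivial on it, and $L_0$ is the bundle called $L$ in Proposition \ref{positive}.

That proposition shows that $\Lambda'$ is semiample on $B$. If it had degree zero on a complete curve in $B$, all pieces would be constant along this curve, and hence so would the glued system. This contradicts the finiteness of $B$ over $\fT$. Therefore $\Lambda'$ is ample, and i) is proved.

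\subsubsection*{The weights}

Let $\xi$ be any point of $\fT$, and let $\cF$ now denote $\pi_*E$ modulo torsion. For a one parameter subgroup $\la$ of $\GL(U)$, let $\cF_j(n)$ be the saturation of the subsheaf of $\cF(n)$ generated by $U_{\le j}$.

The weight of a product of linear forms is the sum of the weights of the factors. So (\ref{factor}) and Lemma \ref{cover} show that the weight of $\langle M(na),\pi^*H\rangle$ is $\sum_\eta h_\eta\,\mu(\cF_{\bullet,\eta},\tau_\eta)$. Likewise, the weight of $\langle\det(E^i(n)),\pi^*H\rangle$ is $-h\,w^i(\cF_\bullet)$. The weight of $-\det U$ is $\sum_jj\dim(U_{\le j}/U_{\le j-1})$. Summation by parts gives
\begin{equation}\label{weight}
\mu_\Lambda(\la,\xi)=\sum_j\Bigl(\frac pr\rk\cF_j-\dim U_{\le j}\Bigr)+\Psi(\cF_\bullet).
\end{equation}
We compare this with $\Phi$ by deleting irregular terms, following the proof of sectional semistability in \cite{S1}.

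\subsubsection*{Semistable points come from weakly semistable pairs}

Assume that $\iota(\xi)$ is semistable. Let $U'\subset U$ be a subspace and $\cG(n)$ the subsheaf of $\cF(n)$ which it generates. Apply (\ref{weight}) with weight $-1$ on $U'$ and weight $0$ on a complement. This gives
\begin{equation}\label{sub}
\dim U'\le\frac pr\rk\cG+c .
\end{equation}
If $\cG=0$, then $\Psi=0$, and we get $U'=0$. So $U$ injects into $H^0(\cF(n))$.

Suppose that $H^1(\cF(n))\neq0$. Take a non-zero map $\cF(n)\to\omega_X$ factoring through one summand, and let $U'$ be the kernel of $U\to H^0(\omega_X)$. Then (\ref{sub}) yields $p-g\le p-p/(rh)+c$, which contradicts (\ref{n}). Hence $h^0(\cF(n))=\chi(\cF(n))$.

Since $R^1\pi_*E=0$, this number is $p$ minus the length of the torsion of $\pi_*E$. It is also at least $\dim U=p$. So there is no torsion, and $\xi$ lies in $\fT^\circ$. Now (\ref{sub}), applied to $U'=H^0(\cG(n))$, gives (\ref{bound}). Thus Lemma \ref{dich} applies.

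Given a filtration $\cF_\bullet$, delete its irregular terms to obtain $\cF'_\bullet$. Each deleted term has $\Delta>c$. By (\ref{delete}),
\begin{equation}\label{one}
\Phi(\cF_\bullet)\ge\Phi(\cF'_\bullet),\quad\text{strictly if a term was deleted.}
\end{equation}
Choose $\la'$ with $U_{\le j}=H^0(\cF'_j(n))$. Then (\ref{weight}) gives $\Phi(\cF_\bullet')=\mu_\Lambda(\la',\xi)\ge0$. So the pair is weakly semistable.

\subsubsection*{Weakly semistable pairs give semistable points}

Let $\xi\in\fT^\circ$ have a weakly semistable pair. Let $\la$ induce $\cF_\bullet$, and define $\cF_\bullet'$ as above. By (\ref{weight}), Lemma \ref{dich} and (\ref{delete}),
\begin{equation}\label{two}
\mu_\Lambda(\la,\xi)\ \ge\ \sum_j\Delta_n(\cF_j)+\Psi(\cF_\bullet)\ \ge\ \Phi(\cF'_\bullet)\ \ge\ 0 .
\end{equation}
This completes the proof of ii).

\subsubsection*{The identification of the limits}

If $\mu_\Lambda(\la,\xi)=0$, equality holds throughout (\ref{two}). So $U_{\le j}=H^0(\cF_j(n))$, all $\cF_j$ are regular, and $\Phi(\cF_\bullet)=0$. Conversely, if $\Phi(\cF_\bullet)=0$, then all terms are regular by (\ref{one}). By (\ref{weight}), every $\la$ with $U_{\le j}=H^0(\cF_j(n))$ then has weight zero.

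Fix such $\la$ and $\cF_\bullet$. The point $\la(z)^{-1}\xi$ is the constant pair with the quotient map $q\circ\la(z)$. By regularity, the image of $U\otimes R$ under this map generates the sheaf $\sum_jz^j\cF_j(n)\otimes R$. In view of (P1), every degeneration along $\cF_\bullet$ is therefore an $R$-valued point of $\fT$ which extends $\la(z)^{-1}\xi$.

Conversely, such an extension exists for some $R$ and is unique, because $\fT$ is proper. Its special point has semistable image in $\mathbb G$, since the weight is zero. By ii), the special fibre is a weakly semistable pair in $\fT^\circ$. By Lemma \ref{dich} and Nakayama's lemma, $U\otimes R$ generates $\pi_*E_R(n)$. So the extension is a degeneration along $\cF_\bullet$. Finally, $\Phi'(\cF_\bullet)$ and $\mu_{\Lambda'}(\la,\xi)$ are the order of the same rational section. \qed

\section{Examples}

\subsection{A smooth curve}

Let $X$ be smooth and unmarked, let $t=1$, and let $\rho$ be homogeneous of degree $a$. Put $\kappa=\delta a/r$. Then $\Phi$ is unchanged when the indices of a filtration are shifted. Suppose that the proper non-zero terms of $\cF_\bullet$ are $E_1\subset\cdots\subset E_s$, and that $E_j$ occurs $r\alpha_j$ times. In the notation of \cite{S1},
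$$\Phi(\cF_\bullet)=M(E^\bullet,\underline\alpha)+\delta\,\mu_\rho(E^\bullet,\underline\alpha;\tau).$$

\begin{Prop}
Take $F=\Pe(V)$ and $\eps$ with $\eps(m+nah)\le1$. Then the (semi)stable pairs are exactly the $\delta$-(semi)stable $\rho$-pairs of {\rm\cite{S1}}. In particular, for a complex curve of genus at least two, $\cM^{ss}$ is Schmitt's moduli space.
\end{Prop}

\begin{proof}
Consider a weakly semistable pair or a $\delta$-semistable $\rho$-pair. The proof of Lemma \ref{dich} does not use (P2) or (P3), so $E(n)$ is globally generated in both cases. Hence $M(na)$ is generically generated on each component. The orders of the zeros of $\tau$ and the degrees of $M$ on contracted components are therefore at most $m+nah$. So the bound in (P2) is automatic, and (P3) excludes rational tails. Thus $Y=X$.

The same applies to the special fibre of a degeneration with $\Phi=0$. On $X_R$, the bundle $L_0$ differs from the constant one only by a multiple of the special fibre. As $\deg L_0=0$, this does not affect $\langle L_0,L_0\rangle$. So $\Phi'=0$, and the two stability notions agree. The last assertion follows from the universal properties.
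\end{proof}

For $\eps>1$ and an invariant submanifold $F$, Schmitt's stable $F$-pairs have $\Phi>0$ on all non-central filtrations. They form an open substack of $\fM^s$. So the quasi-projective space in the second part of his theorem is open in the projective scheme $\cM^{ss}$.

\subsection{Virtual fundamental classes}\label{virtual}

Let $\Bbbk=\C$, and let $X$ vary as in Theorem \ref{Main} ii). Assume either that $\eps>1$ and $F$ is smooth and connected, or that $F=\Pe(V)$. In the first case, let $\mathcal T$ be the pullback to $Y$ of the vertical tangent bundle of $E(F)$. In the second, let $\mathcal T:=E_\rho^\vee\otimes M$.

\begin{Cor}
The stack $\fM^{ss}$ has a perfect obstruction theory relative to a smooth algebraic stack. If all semistable pairs are stable, its rigidification along $Z$ is a proper Deligne--Mumford stack with projective coarse space. It carries a virtual fundamental class of dimension
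$$(g-1)(3+\dim G-\dim F)+k+\dim Z+\deg\mathcal T .$$
\end{Cor}

\begin{proof}
Every curve $Y$ is a modification of its stabilization, and of no other stable curve. In the first case, $\fM^{ss}$ is therefore open in the stack of sections of $E(F)$ over the smooth stack of all $(Y,E)$. In the second, it is open in the stack of sections of $\mathcal T$ over the smooth stack of all $(Y,E,M)$. A stack of sections of a smooth morphism over a family of curves has the relative perfect obstruction theory dual to $R\Gamma(Y,\mathcal T)$ \cite{BF,CKM}. These data descend to the rigidifications.

If semistability and stability agree, $\GL(U)/Z$ acts properly on $T^{ss}$, with projective quotient. So the rigidified stack is proper and Deligne--Mumford. The class is given by \cite{BF}, and its dimension by Riemann--Roch.
\end{proof}

Here are two cases in which the hypothesis holds over all of $\overline M_{g,k}$. In both, $h=2g-2+k$.

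\begin{Ex}[Framed modules]
Let $G=\GL(r)$, $V=(\C^r)^{\oplus s}$ and $\kappa=\delta/r$. Let $e(\cG)$ be the sum of the $h_\eta/h$ over those $\eta$ at which $\tau$ does not vanish on $\cG^{\oplus s}$. Then
$$\Phi(\cF_\bullet)=\sum_j\Bigl(\Delta(\cF_j)+\delta\bigl(e(\cF_j)-\rk\cF_j/r\bigr)\Bigr).$$
For a weakly semistable pair, each summand is non-negative. After multiplication by $rh$, it has the form $u+\delta v$ with integers $u,v$ and $|v|\le rh$. If $\chi$ is prime to $rh$, then $u\ne0$ for $0\ne\cF_j\ne\cF$. If, in addition, the denominator of $\delta$ exceeds $rh$, every semistable pair is stable.
\end{Ex}

\begin{Ex}[Rank one]
Let $G=\GL(1)$, with $V$ and $F$ arbitrary. A filtration assigns one integer to each $\eta$, and $\mu$ is linear on each half line. So $\Phi(\cF_\bullet)$ is a sum of values of $\Phi$ on filtrations with weights in $\{-1,0\}$ or in $\{0,1\}$. For a non-zero filtration of this kind, $h\Phi\in\Z+\delta\Z\pm h'\kappa$ with $1\le h'\le h$. Hence semistable pairs are stable for all $\kappa$ outside a discrete set.
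\end{Ex}

\subsection{Other structure groups}

Let $\Bbbk=\C$ and $2g-2+k>0$. Let $G'$ be a connected reductive group, embedded in $\SL(r)$. Let $F'$ be a projective $G'$-scheme with an ample linearized bundle $\Oh(1)$.

A \emph{gauged map} on a smooth curve $X$ consists of a $G'$-bundle $\mathcal P$ on $X$, a modification $Y\to X$, and a stable map $\sigma\colon Y\to\mathcal P(F')$ over $X$. We fix $\deg\sigma^*\Oh(1)$. Let $E$ be the associated vector bundle. A \emph{$G'$-filtration} of $E$ is one which, at the geometric generic point, is defined by a one parameter subgroup of $G'$ in some trivialization of $\mathcal P$. The gauged map is \emph{Mundet semistable} \cite{Mu,S4} if all $G'$-filtrations satisfy
\begin{equation}\label{mundet}
\sum_j\Delta(E_j)+\delta\,\mu_{\Oh(1)}(E_\bullet,\sigma_\eta)\ge0 .
\end{equation}
Since $\deg E=0$, the first sum equals $\sum_jj\deg(E_j/E_{j-1})$.

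\begin{Thm}\label{Red}
There is an algebraic stack $\mathfrak B$ of pure dimension which contains the stack of $G'$-bundles on curves of type $(g,k)$ as a dense open substack. It carries a twisted curve with a $G'$-bundle $\mathcal P$ which extend the universal ones. The stack of sections of $\mathcal P(F')$ over $\mathfrak B$ has an open substack $\mathfrak N$ with the following properties.
\begin{enumerate}
\item[\rm 1.] $\mathfrak N$ has a projective good moduli space, in the sense of {\rm\cite{Al}}, over $\overline M_{g,k}$.
\item[\rm 2.] Over smooth curves $X$, it consists of the Mundet semistable gauged maps for which equality in {\rm(\ref{mundet})} implies $\Phi'\ge0$. Here $\Phi'$ is formed with $L=\olog_Y+\eps\,\sigma^*\Oh(1)$ for a suitable $\eps>1$.
\item[\rm 3.] If $F'$ is smooth, $\mathfrak N\to\mathfrak B$ has a relative perfect obstruction theory.
\end{enumerate}
\end{Thm}

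\begin{proof}
We treat the reduction of the structure group as a decoration with large weight, as in \cite{S3,S4}. To keep a $G'$-bundle in the limit, we compactify $\GL(r)/G'$ by an orbifold.

\emph{The target.} The groups $\GL(r)$ and $G'$ act from the left and from the right on the projective completion of $\End(\C^r)$. The open subset $\GL(r)$ is the non-vanishing locus of a $G'$-invariant form and consists of $G'$-stable points. Kirwan's partial desingularization \cite{Ki} blows up canonical centres outside the stable locus. It yields a variety $\widetilde P\supset\GL(r)$, with actions of both groups, such that $\mathfrak Q:=[\widetilde P/G']$ is a proper Deligne--Mumford stack. Its coarse space $Q$ is an iterated blow-up of the GIT quotient.

A large multiple of the divisor of the invariant form, minus exceptional divisors, is an ample invariant divisor $D$ on $Q$. Its support is the complement of the open orbit $\GL(r)/G'$. Linearize $\Oh(D)$ so that its canonical section is invariant. The invariant sections of its powers are spanned by the powers of this section. So the open orbit is the semistable locus.

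Let $F$ be the coarse space of $\mathfrak F:=[(\widetilde P\times F')/G']$. The bundle $\Oh(1)$ descends to a $\Q$-line bundle $N$ on $F$, and $N+\nu D$ is ample for $\nu\ge\nu_0$. Embed $F$ by a multiple of it, and apply Theorem \ref{Main} ii) with $G=\GL(r)$, $d_1=0$ and $\eps=2$. By Remark \ref{twist}, we can choose the other parameters so that
$$\Phi(E_\bullet)=\sum_j\Delta(E_j)+\delta\mu_N(E_\bullet)+\delta\nu\,\mu_D(E_\bullet)$$
on smooth curves.

\emph{Claim.} For $\nu\gg0$ and every smooth $X$, the weakly semistable pairs on which $D$ has degree zero are the Mundet semistable gauged maps. For these, only $G'$-filtrations can have $\Phi=0$.

The bundle $E$ is trivial on the tails, so $D$ has non-negative degree on them. It therefore has degree at most zero on $X$.

Suppose that $\eta$ maps to the unstable locus of $Q$. Kempf's optimal one parameter subgroup \cite{Ke} is defined over $\C(X)$, belongs to one of finitely many conjugacy classes, and gives a filtration with $\mu_D<0$. By \cite[Proposition 1.12]{RR}, there is a form on the leading weight space which does not vanish at the limit point and on which the Levi subgroup acts through a positive multiple of the character dual to this subgroup. It gives a non-zero map to a power of $\Oh(D)|_X$ from a line bundle whose degree is a positive multiple of $\sum_jj\deg(E_j/E_{j-1})$. Hence $\sum_j\Delta(E_j)\le0$. As $\mu_N$ is bounded on the finitely many classes, $\Phi<0$ for large $\nu$.

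So, for a weakly semistable pair, $\eta$ maps to the open orbit. The degree condition then forces all of $Y$ into that orbit, and we have a gauged map. For a gauged map, $\mu_D\ge0$, with equality exactly when the limit stays in the open orbit. By a result of Kraft and Kuttler \cite[Section 2.1]{GLSS}, the point is then conjugate to its limit under the unipotent radical of the parabolic subgroup. Thus $\mu_D=0$ characterizes the $G'$-filtrations, and weak semistability implies (\ref{mundet}).

Conversely, assume (\ref{mundet}). Index the Harder--Narasimhan filtration of $E$ by giving weight $-r!\,s$ to the factor of slope $s$. In characteristic zero, it induces the Harder--Narasimhan filtration on each associated bundle. Since $\Oh(D)|_X$ is trivial, it receives no non-zero map from the part of positive slope. So $\mu_D\le0$, and we have a $G'$-filtration. Now (\ref{mundet}) bounds $\sum s^2$ by a constant times $\max|s|$. The slopes are therefore bounded, independently of $X$ and $\nu$.

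Refine a given filtration to a full flag, and subdivide the Weyl chamber as in Lemma \ref{lex}, using $D$ and $N+\nu_0D$. All three terms of $\Phi$ are linear on the cones. A generator with $\mu_D=0$ has $\Phi\ge0$, by (\ref{mundet}). For the other generators, $\mu_D\ge1$ and the first two terms are bounded below, so $\Phi>0$ for large $\nu$. This proves the claim.

\emph{The stacks.} Consider balanced twisted curves $\mathcal Y$ with untwisted markings, together with a vector bundle $E$ on the coarse curve $Y$ and a representable morphism $\mathcal Y\to E(\mathfrak Q)$ over $Y$. They form an algebraic stack, locally of finite type \cite{AV,Ol}. The open substack where the morphism lands in the open orbit is the stack of $G'$-bundles on curves. It is smooth of dimension $(g-1)(3+\dim G')+k$. Let $\mathfrak B$ be its closure. On $\mathfrak B$, both $E$ and $D$ have degree zero.

The torsor $\widetilde P\to\mathfrak Q$ induces the bundle $\mathcal P$. A section of $\mathcal P(F')$ is a lift $\mathcal Y\to E(\mathfrak F)$, and it induces a section $Y\to E(F)$. Let $\mathfrak N$ be the open substack where this section defines a semistable pair of the prescribed degree. Property 2 follows from the claim, since $\det E$ and $\Oh(D)$ are trivial on families of gauged maps. Property 3 holds as in Section \ref{virtual}.

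By \cite[Theorem 1.4.1]{AV}, passing from twisted stable maps into $E(\mathfrak F)$ to stable maps into the coarse space $E(F)$ is a proper, quasi-finite morphism of Deligne--Mumford type. Lying over $\mathfrak B$ is a closed condition. So $\mathfrak N\to\fM^{ss}$ has the same properties. Over a chart of $\overline{\mathcal M}_{g,k}$, the coarse space of $\mathfrak N\times_{\fM^{ss}}\fT^{ss}$ is therefore finite over $T^{ss}$, and it has a good quotient which is finite over that of $T^{ss}$. These quotients descend as in the proof of Theorem \ref{Main} ii). The resulting good moduli space is finite over $\cM^{ss}$, hence projective.
\end{proof}

\end{document}
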